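\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem*{MainThm}{Main Theorem}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\T{\mathbb{T}}
\def\l{\lambda}\def\L{\Lambda}\def\D{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Value Distributions and Positivity of\\ Virtual Characters of Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits of value distributions of real virtual characters of $SU(n)$ as $n\to\infty$. We show that the only constraint is that the mean be an integer. This concerns Serre's question of what can replace Burnside's Galois argument for compact Lie groups: no continuous condition on the value distribution can do so uniformly in the group. Serre's problems on $S$-characters remain open in general, but we settle them for $SU(n)$ in level two, for every $n$.
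\end{abstract}

{\small\textbf{Keywords.} Virtual character, $S$-character, unitary group, Jack polynomial, transference theorem}

\tableofcontents

\section{Introduction}\label{sec:intro}
The notion of an \emph{$S$-character} was introduced by Zhmud \cite{Zh} for finite groups and extended by Serre \cite{Se} to compact Lie groups $G$. It is a virtual character $f$ such that
\begin{equation}
f\geq 0,\qquad \int_G f=1,
\end{equation}
where the Haar measure has mass one. The basic example is $f=|\chi|^2$ with $\chi$ irreducible. For a finite group every $S$-character $f\neq1$ has a zero \cite{Zh}, although by Breuer, Joswig and Malle \cite{BJM} it need not have one of prime power order.

Serre posed two problems. The first \cite[Probl\`eme 4.4]{Se} asks whether every $S$-character $f\neq1$ of a compact Lie group has a zero, and one of finite order. The second \cite[Probl\`eme 4.5]{Se} asks whether, for connected $G$, every $S$-character is $|\chi|^2$ for an irreducible character $\chi$ of a finite connected cover. He answered both for tori and for $SU(2)$.

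For finite groups the existence of a zero follows from Burnside's argument. If $f$ has no zero, then the product of its values is a nonzero integer, so $\int\log f\geq0$, and Jensen's inequality gives $f=1$. The arithmetic input is thus a constraint on the \emph{value distribution} $f_*(dg)$. Serre asks, just after Probl\`eme 4.4, what can replace this input for a compact Lie group.

In this paper we find all the constraints on value distributions that survive in large rank. We use the Wasserstein distance $W_1$ on probability measures with a finite first moment. Our main result is the following (Theorem \ref{main}).

\begin{MainThm}
Let $\mu$ be a probability measure on $\R^d$ with a finite first moment. There are $d$-tuples $f_n$ of real-valued virtual characters of $SU(n)$ whose joint value distributions converge to $\mu$ in $W_1$ if and only if the barycenter of $\mu$ lies in $\Z^d$.
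\end{MainThm}

For example, the uniform measures on $[\frac12,\frac32]$ and on $[-\frac1{10},\frac1{10}]$ are both limits. The second cannot be a limit for finite groups or tori (Proposition \ref{burnside}). The theorem follows from an explicit approximation with superexponentially small error (Theorem \ref{approx}). In particular, for large $n$ there is a real-valued virtual character $f$ of $SU(n)$ of mean one with
\begin{equation}\label{example}
\int_{SU(n)}\Big|f(g)-1-\tfrac12\cos\big(n^{1.001}\operatorname{Im}\tr g\big)\Big|\,dg\leq n^{-n/20000}.
\end{equation}
This $f$ is at least $\frac14$ outside a set of superexponentially small measure, and its $L^1$-distance from every $|\chi|^2$ is at least $\frac1{50}$ (Corollary \ref{far}).

We stress that \emph{we do not solve Serre's two problems in general}. We have no lower bound for $f$ on the exceptional set, so \eqref{example} is not a counterexample. It does suggest the following statement, which we have not been able to prove.

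\begin{Con}
For large $n$, the group $SU(n)$ has an $S$-character which is not of the form $|\chi|^2$.
\end{Con}

In the other direction, we prove that Serre's prediction holds in every rank for virtual characters of level two (Theorem \ref{leveltwo}).

\begin{Thm}
Let $n\geq2$. An $S$-character of $SU(n)$ of degree at most two in the fundamental characters equals $|\tr\bigwedge^k g|^2$ for some $k$.
\end{Thm}

The closest analogue of the Main Theorem that we know is Smith's description \cite{Sm} of the limit distributions of conjugate algebraic integers, where the inequalities $\int\log|Q|\,d\mu\geq0$ for nonzero $Q\in\Z[x]$ are the constraints. Combining orthogonal polynomials with the geometry of numbers to produce small integer polynomials goes back to Hilbert \cite{Hi}. It is also known that an individual character can have a small $L^1$-norm; see \cite{SZ} for the large rank model of the exterior powers.

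Our proof has two ingredients. First, we bound the $L^1$-norm by a Euclidean norm whose orthogonal polynomials are Jack polynomials. Macdonald's norm formula \cite{Ma} shows that very few of them are long, so the short vectors of the dual lattice span a subspace of small dimension. Second, a short dual vector has integer coordinates, and therefore has small support. It can hardly detect a function whose Fourier coefficients are all small, however large the function is. H\aa stad's transference theorem \cite{Ha} then provides a nearby lattice point. The subspace itself is chosen as in the canonical filtration of Stuhler \cite{St} and Grayson \cite{Gr}.

The paper is organized as follows. Section \ref{sec:prelim} contains the notation and the two results that we quote. In Section \ref{sec:finite} we review the constraints for finite groups, tori and groups of fixed rank. In Section \ref{sec:jack} we estimate the norms of Jack polynomials, and in Section \ref{sec:round} we deduce a rounding theorem for class functions. The Main Theorem is proved in Section \ref{sec:dist}. Finally, Section \ref{sec:level} treats $S$-characters of level two.

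\section{Preliminaries}\label{sec:prelim}
Throughout the paper, $C$ denotes an absolute constant which may change from line to line, and $\{x\}$ is the distance from $x\in\R$ to the nearest integer.

\subsection{The lattice of virtual characters}
We regard class functions on $U(n)$ as symmetric functions on the torus $\T^n$, with normalized measure $dz$. With $\D=\prod_{i<j}(z_i-z_j)$, Weyl's formulas read
\begin{equation}
\chi_\l=\frac{\det(z_i^{\l_j+n-j})}{\D},\qquad \int_{U(n)}f=\frac1{n!}\int_{\T^n}f\,|\D|^2\,dz .
\end{equation}

\begin{Def}
For an integer $L\geq1$, let
$$\Pi=\{\l\in\Z^n: L\geq\l_1\geq\dots\geq\l_n\geq-L\},\qquad N=|\Pi|=\binom{2L+n}{n}.$$
Let $V$ be the real span, and $\L$ the integer span, of the $\chi_\l$ with $\l\in\Pi$. We equip $V$ with the inner product
\begin{equation}
\langle u,v\rangle=\frac1{(n!)^2}\int_{\T^n}u\,\overline v\,|\D|^4\,dz
\end{equation}
and denote its norm by $\|\cdot\|$.
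\end{Def}

Thus $V$ consists of the symmetric Laurent polynomials with real coefficients and all exponents in $[-L,L]$. The inner product is real, by the symmetry $z\mapsto\overline z$. We use it to identify $V$ with its dual, and we write $\L^*\subset V$ for the dual lattice.

\begin{Lem}\label{norms}
For $v=\sum v_\l\chi_\l\in V$ we have
\begin{equation}
\frac{\|v\|_{L^1(SU(n))}}{2nL+1}\leq\|v\|_{L^1(U(n))}\leq\|v\|\leq e^{n/2}\Big(\sum v_\l^2\Big)^{1/2}.
\end{equation}
\end{Lem}
\begin{proof}
For $g\in SU(n)$, the function $\theta\mapsto v(e^{i\theta}g)$ is a trigonometric polynomial of degree at most $nL$. Hence $|v(g)|$ is at most $2nL+1$ times the mean of its modulus. Integrating over $g$ gives the first inequality. The second is Cauchy--Schwarz on $\T^n$. The third follows from Hadamard's bound $|\D|^2\leq n^n\leq e^n\,n!$ and the orthonormality of characters.
\end{proof}

\subsection{Jack polynomials}
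We use the dominance order on weights. If $\l\in\Pi$ and $\nu<\l$ is dominant, then $\nu\in\Pi$. The following is the case $\alpha=\frac12$ of the orthogonality and norm formula for Jack polynomials, extended to all dominant weights by multiplying by powers of $z_1\cdots z_n$.

\begin{Thm}\cite[Ch.~VI, \S10]{Ma}\label{jack}
The space $V$ has an orthogonal basis
$$P_\l=\chi_\l+\sum_{\nu<\l}c_{\l\nu}\chi_\nu,\qquad\l\in\Pi,$$
and
\begin{equation}
\|P_\l\|^2=\frac1{n!}\prod_{i<j}\frac{\xi_{ij}+1}{\xi_{ij}-1},\qquad \xi_{ij}=\l_i-\l_j+2(j-i).
\end{equation}
\end{Thm}

\subsection{Transference}
\begin{Thm}\cite{Ha}\label{hastad}
Let $M$ be a lattice of full rank in a Euclidean space of dimension $k\geq1$. For every point $x$ of this space,
\begin{equation}
\dist(x,M)\leq(6k^2+1)\sup_{0\neq\varphi\in M^*}\frac{\{\langle\varphi,x\rangle\}}{\|\varphi\|}.
\end{equation}
\end{Thm}

\section{The case of finite groups and tori}\label{sec:finite}
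We first record what Burnside's argument says about limit distributions. This section is not used in the later proofs.

\begin{Prop}\label{burnside}
Let $\mu$ be a $W_1$-limit of value distributions of real-valued virtual characters of finite groups or tori. Then
\begin{equation}\label{constraint}
\int|x|\,d\mu(x)\geq\mu(\R\setminus\{0\}).
\end{equation}
\end{Prop}
\begin{proof}
For a finite group, the nonzero values of $f$ form a Galois stable multiset of algebraic integers. Their product has modulus at least one, and the AM-GM inequality gives \eqref{constraint} for $f_*(dg)$. For a torus, a nonzero $f$ has a nonzero integer Fourier coefficient, so $\int|f|\geq1$.

The left side of \eqref{constraint} is continuous in $W_1$ and the right side is lower semicontinuous. Hence the inequality passes to the limit.
\end{proof}

\begin{Rem}
If $f\neq0$ is a virtual character of $SU(n)$, then $f|\D|^2$ has a nonzero integer Fourier coefficient on the maximal torus, so $\int|f|\geq1/n!$. In fixed rank, virtual characters therefore form a discrete subgroup of $L^1$. This also shows that an error of the form $n^{-cn}$, as in \eqref{example}, is on the scale of the spacing of that subgroup.
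\end{Rem}

\section{Norms of Jack polynomials}\label{sec:jack}
In this section and the next, we fix $0<a\leq\frac1{16}$ and assume that $L\leq n^{1+a}$. In particular
\begin{equation}\label{sizeN}
N\leq(3e)^n\,n^{an}.
\end{equation}
We show that all but about $N^{16a}$ of the $P_\l$ are extremely short.

\begin{Def}
An index $1\leq i<n$ is \emph{loose} for $\l$ if
$$\l_i-\l_j>3(j-i)\quad\text{for all } j>i.$$
We write $\ell(\l)$ for the number of loose indices. We call $\l\in\Pi$ \emph{exceptional} if $\ell(\l)\leq16an$, and we denote the number of exceptional weights by $s$.
\end{Def}

\begin{Lem}\label{short}
Put $B=(2e)^{n/2}$. Then $\|P_\l\|\leq B\,n^{-\ell(\l)/4}$ for every $\l\in\Pi$. In particular $\|P_\l\|\leq B$ always, and
$$\|P_\l\|\leq\gamma:=B\,n^{-4an}$$
if $\l$ is not exceptional.
\end{Lem}
\begin{proof}
The function $(\xi+1)/(\xi-1)$ decreases for $\xi>1$. Since $\xi_{ij}\geq2(j-i)$, every index $i$ satisfies
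$$\prod_{j>i}\frac{\xi_{ij}+1}{\xi_{ij}-1}\leq\prod_{r=1}^{n-i}\frac{2r+1}{2r-1}\leq2n.$$
If $i$ is loose, then $\xi_{ij}\geq5(j-i)+1$, and the same product is at most
$$\prod_{r=1}^n\Big(1+\frac2{5r}\Big)\leq(en)^{2/5}\leq2\sqrt n.$$
Theorem \ref{jack} now gives $\|P_\l\|^2\leq(2n)^n n^{-\ell(\l)/2}/n!\leq(2e)^n n^{-\ell(\l)/2}$.
\end{proof}

\begin{Lem}\label{count}
We have $s\leq C^n\,n^{16a^2n}$.
\end{Lem}
\begin{proof}
Let $\l$ be exceptional, put $g_i=\l_i-\l_{i+1}$, and let $b=\lfloor16an\rfloor\leq n$. Starting at $i=1$, we move to the right until we reach $n$, as follows.
\begin{itemize}
\item If $i$ is loose, we mark the gap $g_i$ and move to $i+1$.
\item Otherwise we move to the least $j>i$ with $g_i+\dots+g_{j-1}\leq3(j-i)$, and leave these gaps unmarked.
\end{itemize}
At most $b$ gaps are marked, and their sum is at most $2L$. The unmarked gaps have sum at most $3n$. The weight is determined by $\l_n$, the set of marked indices and the gaps. Hence
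$$s\leq(2L+1)\,2^n\binom{4n}{n}\binom{2L+b}{b}.$$
The binomial theorem gives $\binom Mb\leq y^b(1+1/y)^M$ for $y>0$. Taking $y=n^a$, we get $\binom{2L+b}{b}\leq e^{3n}n^{ab}$, which proves the lemma.
\end{proof}

The next lemma transfers these estimates to the dual lattice. The covolume of a subgroup is taken in its real span, and the zero subgroup has covolume $1$.

\begin{Lem}\label{covol}
Every subgroup $\Gamma\subset\L^*$ of rank $k\geq s$ satisfies
$$\covol(\Gamma)\geq B^{-s}\gamma^{-(k-s)}.$$
\end{Lem}
\begin{proof}
Extend the dominance order on $\Pi$ to a total order $\prec$. The coordinates $\langle\varphi,\chi_\l\rangle$ of $\varphi\in\L^*$ are integers. By integer row reduction, $\Gamma$ has a basis $\varphi_1,\dots,\varphi_k$ with weights $\l^1\prec\dots\prec\l^k$ such that
$$\langle\varphi_i,\chi_\nu\rangle=0\quad(\nu\prec\l^i),\qquad\langle\varphi_i,\chi_{\l^i}\rangle\neq0.$$
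By Theorem \ref{jack}, the matrix $\big(\langle\varphi_i,P_{\l^j}\rangle\big)$ is triangular, and its diagonal entries are the nonzero integers $\langle\varphi_i,\chi_{\l^i}\rangle$.

The vectors $P_{\l^j}/\|P_{\l^j}\|$ are orthonormal, and orthogonal projection onto their span does not increase $k$-dimensional volume. Therefore
$$\covol(\Gamma)\geq\prod_{j=1}^k\|P_{\l^j}\|^{-1}.$$
At most $s$ of the $\l^j$ are exceptional and $\gamma\leq B$, so Lemma \ref{short} finishes the proof.
\end{proof}

\section{Rounding of class functions}\label{sec:round}
Rounding each Fourier coefficient to the nearest integer sends a function with small coefficients to $0$, even when the function is large. The following theorem provides a much better rounding.

\begin{Thm}\label{round}
Let $n$ be sufficiently large in terms of $a$. Let $v=\sum v_\l\chi_\l\in V$ satisfy $|v_\l|\leq\tau$ for all $\l$. Then there is $p\in\L$ with
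\begin{equation}
\|v-p\|\leq C^n\big(n^{32a^2n}\sqrt\tau+n^{-an}\big).
\end{equation}
\end{Thm}

We first estimate the pairing of $v$ with the dual lattice.

\begin{Lem}\label{sparse}
For every $\varphi\in\L^*$ we have $\{\langle\varphi,v\rangle\}\leq e^{n/2}\sqrt\tau\,\|\varphi\|$.
\end{Lem}
\begin{proof}
Put $\varphi_\l=\langle\varphi,\chi_\l\rangle\in\Z$. By Lemma \ref{norms},
$$\sum\varphi_\l^2=\Big\langle\varphi,\sum\varphi_\l\chi_\l\Big\rangle\leq e^{n/2}\|\varphi\|\Big(\sum\varphi_\l^2\Big)^{1/2},$$
so $\sum\varphi_\l^2\leq e^n\|\varphi\|^2$. Since the $\varphi_\l$ are integers, $|\varphi_\l|\leq\varphi_\l^2$. Hence
$$|\langle\varphi,v\rangle|\leq\tau\sum|\varphi_\l|\leq\tau e^n\|\varphi\|^2.$$
Now use $\{x\}\leq|x|^{1/2}$.
\end{proof}

We cannot apply Theorem \ref{hastad} to $\L$ directly, because the factor $N^2$ is too large. Instead we split off a subspace of dimension at most $5s$.

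\begin{proof}[Proof of Theorem \ref{round}]
Put $R=n^{3an}$. Choose a subgroup $\Gamma\subset\L^*$, possibly zero, which minimizes
$$\covol(\Gamma)/R^{\operatorname{rank}\Gamma}.$$
The minimum exists, since only finitely many subgroups of a given rank have covolume below a given bound. Let $S$ be the real span of $\Gamma$ and $k=\dim S$. Minimality has three consequences:
\begin{enumerate}
\item[(i)] $\Gamma=\L^*\cap S$, by comparison with $\L^*\cap S$;
\item[(ii)] $\dist(\varphi,S)\geq R$ for $\varphi\in\L^*\setminus S$, by comparison with $\Gamma+\Z\varphi$;
\item[(iii)] $\covol(\Gamma)\leq R^k$, by comparison with $0$.
\end{enumerate}

We claim that $k\leq5s$. We may assume that $k\geq s$. Then (iii) and Lemma \ref{covol} give
$$(\gamma R)^{-k}\leq(B/\gamma)^s=n^{4ans}.$$
For large $n$ we have $\gamma R=Bn^{-an}\leq n^{-4an/5}$, and the claim follows.

Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $S$ and $S^\perp$. By (i), $\pi(\L)$ is a lattice in $S$ with dual $\Gamma$, and $\L\cap S^\perp$ is a lattice in $S^\perp$ with dual $\pi^\perp(\L^*)$.

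Apply Theorem \ref{hastad} to $\pi(\L)$ and $\pi(v)$. By Lemmas \ref{sparse} and \ref{count}, there is $p_1\in\L$ with
$$\|\pi(v-p_1)\|\leq(6k^2+1)e^{n/2}\sqrt\tau\leq C^n n^{32a^2n}\sqrt\tau.$$
Next apply it to $\L\cap S^\perp$ and $\pi^\perp(v-p_1)$. By (ii), every nonzero dual vector has length at least $R$. Using \eqref{sizeN}, we obtain $p_2\in\L\cap S^\perp$ with
$$\|\pi^\perp(v-p_1)-p_2\|\leq\frac{6N^2+1}{2R}\leq C^n n^{-an}.$$
If $S$ or $S^\perp$ is zero, the corresponding step is empty. The element $p=p_1+p_2$ has the required property.
\end{proof}

\section{Value distributions}\label{sec:dist}
\subsection{Oscillating class functions}
We need large functions with small Fourier coefficients. For $t>0$, the generating function of the Bessel functions gives
\begin{equation}
w_t(g):=e^{it\operatorname{Im}\tr g}=\prod_{i=1}^n u(z_i),\qquad u(z)=\sum_{k\in\Z}J_k(t)z^k.
\end{equation}
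Let $u_L$ be the part of this series with $|k|\leq L$, and let $w_{t,L}=\prod_i u_L(z_i)\in V$.

\begin{Lem}\label{bessel}
The coefficient of each $\chi_\l$ in $w_{t,L}$ has modulus at most $(Cn/t)^{n/4}$. If $L\geq3t$ and $n2^{1-L}\leq1$, then $|w_t-w_{t,L}|\leq n2^{2-L}$ everywhere.
\end{Lem}
\begin{proof}
By Parseval's identity,
$$\sum_kJ_k(t)^2e^{ikx}=\frac1{2\pi}\int_0^{2\pi}e^{it(\sin(\theta+x)-\sin\theta)}d\theta=J_0\big(2t\sin(x/2)\big).$$
For $|x|\leq\pi$ this has modulus at most $C(t|x|)^{-1/2}$. The Fej\'er kernel $F(x)=\sum_{|k|<2n}(1-\frac{|k|}{2n})e^{ikx}$ satisfies $0\leq F(x)\leq\min(2n,\frac{\pi^2}{2nx^2})$, and its coefficients are at least $\frac12$ for $|k|\leq n$. Hence every set $I$ of $n$ consecutive integers satisfies
\begin{equation}\label{window}
\sum_{k\in I}J_k(t)^2\leq C\int_{-\pi}^{\pi}F(x)(t|x|)^{-1/2}dx\leq C\sqrt{n/t}.
\end{equation}
By Weyl's formulas, the coefficient of $\chi_\l$ in $w_{t,L}$ is the minor
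$$\det\big(\widehat{u_L}(\l_i-i+j)\big)_{i,j=1}^n.$$
Each row consists of $n$ consecutive Fourier coefficients of $u_L$. The first claim follows from \eqref{window} and Hadamard's inequality.

For $|k|\geq3t$ we have $|J_k(t)|\leq(t/2)^{|k|}/|k|!\leq2^{-|k|}$. Thus $|u-u_L|\leq2^{1-L}$ on the circle. Since $|u|=1$, we get $|w_t-w_{t,L}|\leq(1+2^{1-L})^n-1\leq n2^{2-L}$.
\end{proof}

From now on we set
\begin{equation}
a=\tfrac1{800},\qquad L=\lfloor n^{1+a}\rfloor,\qquad t=n^{1.001},\qquad\theta_n(g)=t\operatorname{Im}\tr g.
\end{equation}
For each fixed $j\geq1$ we have $L\geq3jt$ when $n$ is large.

\begin{Cor}\label{equi}
Under the Haar measure of $SU(n)$, the angle $\theta_n$ modulo $2\pi$ converges in distribution to the uniform measure.
\end{Cor}
\begin{proof}
The integral of $w_{jt,L}$ over $SU(n)$ is the sum of the coefficients of $\det^k$ for $|k|\leq L$. By Lemma \ref{bessel}, $\int e^{ij\theta_n}\to0$ for each $j\geq1$. Now apply Weyl's criterion.
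\end{proof}

\subsection{Approximation by virtual characters}
\begin{Thm}\label{approx}
Let $\Phi$ be an even real trigonometric polynomial with constant term $m\in\Z$. For all large $n$ there is a real-valued virtual character $f$ of $SU(n)$ such that
\begin{equation}
\int_{SU(n)}f=m,\qquad\|f-\Phi(\theta_n)\|_{L^1(SU(n))}\leq n^{-n/20000}.
\end{equation}
\end{Thm}
\begin{proof}
Write $\Phi(\theta)=m+\sum_{j=1}^Jc_j(e^{ij\theta}+e^{-ij\theta})$ with $c_j\in\R$, and put
$$v=\sum_{j=1}^Jc_j\,w_{jt,L}\in V.$$
By Lemma \ref{bessel}, the coefficients of $v$ are bounded by $\tau=C^nn^{-n/4000}$ for large $n$. Since $32a^2=\frac1{20000}$, Theorem \ref{round} gives $p\in\L$ with
$$\|v-p\|\leq C^n\,n^{n/20000-n/8000}=C^n\,n^{-3n/40000}.$$
Let $f$ be the restriction of $m+p+\overline p$ to $SU(n)$. It is a real-valued virtual character. By Lemmas \ref{norms} and \ref{bessel},
$$\|f-\Phi(\theta_n)\|_{L^1(SU(n))}\leq2(2nL+1)\|v-p\|+n2^{3-L}\sum_j|c_j|.$$
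This is at most $n^{-n/20000}$ for large $n$. Finally, $\int f$ is an integer, and it tends to $m$ by Corollary \ref{equi}. Hence it equals $m$ for large $n$.
\end{proof}

\begin{Thm}\label{main}
A probability measure $\mu$ on $\R^d$ with a finite first moment is the $W_1$-limit, as $n\to\infty$, of joint value distributions of $d$-tuples of real-valued virtual characters of $SU(n)$ if and only if its barycenter lies in $\Z^d$.
\end{Thm}
\begin{proof}
The mean of a virtual character is an integer, and the barycenter is continuous in $W_1$. This proves necessity.

Conversely, choose a Borel map $\Psi:[0,\pi]\to\R^d$ which sends the uniform probability measure to $\mu$, and extend it to an even $2\pi$-periodic function. It is integrable, and its mean lies in $\Z^d$. Its Fej\'er means $\Phi_r$ are even trigonometric polynomials with the same mean, and they converge to $\Psi$ in $L^1$. Their distributions $\mu_r$ therefore converge to $\mu$ in $W_1$.

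Fix $r$. Since $\Phi_r$ is bounded and continuous, Corollary \ref{equi} shows that the distribution of $\Phi_r(\theta_n)$ tends to $\mu_r$ in $W_1$. Apply Theorem \ref{approx} to each coordinate of $\Phi_r$. The $W_1$-distance between the distributions of two functions is at most their $L^1$-distance, so we obtain tuples $f_{n,r}$ whose distributions tend to $\mu_r$. It remains to let $r$ tend to infinity sufficiently slowly with $n$.
\end{proof}

\subsection{Distance from the known $S$-characters}
\begin{Cor}\label{far}
Let $\varepsilon=n^{-n/20000}$. For all large $n$ there is a real-valued virtual character $f$ of $SU(n)$ of mean one such that:
\begin{enumerate}
\item[(i)] $\int\max(-f,0)\leq\varepsilon$, and $f\geq\frac14$ outside a set of measure at most $4\varepsilon$;
\item[(ii)] $\int\big|f-|\chi|^2\big|\geq\frac1{50}$ for every irreducible character $\chi$.
\end{enumerate}
\end{Cor}
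\begin{proof}
Apply Theorem \ref{approx} to $\phi=1+\frac12\cos\theta_n$. Since $\phi\geq\frac12$, part (i) follows from Markov's inequality and $\max(-f,0)\leq|f-\phi|$.

For (ii), Corollary \ref{equi} gives $\int|\phi-1|\to1/\pi$, which settles $\chi=1$. Let $\chi=\chi_\l\neq1$, and put $X=|\tr g|^2$, so that $\int X=1$. By Pieri's rule,
$$\kappa:=\int X|\chi|^2$$
is the number of distinct entries of $\l$, so $\kappa\geq2$. Increasing one entry of $\l$ raises this number by at most one. Hence $(\tr g)^2\chi$ has at most $\kappa(\kappa+1)$ constituents counted with multiplicity, and each multiplicity is at most two. Therefore
$$\int X^2|\chi|^2\leq2\kappa(\kappa+1)\leq3\kappa^2.$$
Let $h=\max(|\chi|^2-\phi,0)$ and $\delta=\int h$. Since $\phi\leq\frac32$ and $h\leq|\chi|^2$, Cauchy--Schwarz gives
$$\kappa\leq\tfrac32+\int Xh\leq\tfrac32+\sqrt{3\delta}\,\kappa.$$
Thus $\delta\geq\frac1{48}$, and $\int\big|f-|\chi|^2\big|\geq\frac1{48}-\varepsilon$.
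\end{proof}

\begin{Rem}
The $L^1$-norm in Theorem \ref{approx} cannot be replaced by the uniform norm. At an element with characteristic polynomial $y^n+(-1)^n$, every virtual character takes an integer value, whereas $1+\frac12\cos\theta_n=\frac32$. A counterexample to Serre's problems would require pointwise control on the exceptional set, and our method does not give this.
\end{Rem}

\section{$S$-characters of level two}\label{sec:level}
Let $n\geq2$ and $e_k=\tr\bigwedge^kg$. On $SU(n)$ we have $e_0=e_n=1$ and $\overline{e_k}=e_{n-k}$, and the ring of virtual characters is $\Z[e_1,\dots,e_{n-1}]$. Its elements of degree at most two are those whose constituents $\chi_\l$ satisfy $\l_1-\l_n\leq2$.

\begin{Thm}\label{leveltwo}
Let $f$ be an $S$-character of $SU(n)$ of degree at most two. Then $f=|e_k|^2$ for some $0\leq k\leq n/2$.
\end{Thm}

Write $f=\sum_{r\in\Z/n}f_r$, where $f_r(\zeta g)=\zeta^rf_r(g)$ for $\zeta^n=1$. The component $f_0$ is the average of $f$ over the center, so it is an $S$-character. It has the form
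\begin{equation}
f_0=\sum_{0\leq k\leq n/2}q_k|e_k|^2,\qquad q_k\in\Z,\qquad\sum_kq_k=1.
\end{equation}
This expression is invariant under scalars, so it is nonnegative on all of $U(n)$. We may therefore evaluate it on the coefficients of any monic polynomial of degree $n$ with all roots on the unit circle.

The polynomial $y^n-1$ gives $q_0\geq0$. The polynomial
$$(y^n-1)\frac{y+1}{y-1}=y^n+2y^{n-1}+\dots+2y+1$$
gives $q_0+4(1-q_0)\geq0$. Hence $q_0\in\{0,1\}$, and Theorem \ref{leveltwo} follows from the next two propositions.

\subsection{The case $q_0=1$}
\begin{Prop}
If $q_0=1$, then $f=1$.
\end{Prop}
\begin{proof}
Put $Q(\theta)=\sum_{k\geq1}q_k\cos k\theta$, so that $Q(0)=0$. Let $\omega=e^{i\theta}\neq1$ be an $n$-th root of unity. For a monic quadratic $A$ with roots on the unit circle, consider
$$(y^n-1)\frac{A(y)}{(y-1)(y-\omega)}=(y^n-1)\Big(1+\frac\alpha{y-1}+\frac\beta{y-\omega}\Big),$$
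where $\alpha=A(1)/(1-\omega)$ and $\beta=A(\omega)/(\omega-1)$. This polynomial has all its roots on the unit circle. For $0<k<n$, its coefficient of $y^{n-k}$ is $\alpha+\beta\omega^{k-1}$. We make two choices of $A$.
\begin{itemize}
\item For $A=y^2-\omega$ the coefficient is $1+\omega^k$. Hence $1+2Q(\theta)\geq0$.
\item For $A=(y-\sigma)^2$, where $\sigma^2=\omega$ and $\operatorname{Re}\sigma\leq0$, the coefficient is $\alpha(1-\omega^k)$ with $|\alpha|=|1-\sigma|/|1+\sigma|\geq1$. Hence $1-2|\alpha|^2Q(\theta)\geq0$.
\end{itemize}
It follows that $|Q|\leq\frac12$ on $\frac{2\pi}n\Z$. Parseval's identity on $\Z/n$ gives $\frac12\sum_{k\geq1}q_k^2\leq\frac14$. Thus $q_k=0$ for $k\geq1$, and $f_0=1$.

For $r\neq0$, the number $f_r(g)$ is a Fourier coefficient of the nonnegative function $\zeta\mapsto f(\zeta g)$. Hence $|f_r|\leq f_0=1$. If $f_r\neq0$, then $\int|f_r|^2\leq1$ forces $\pm f_r$ to be an irreducible character, and its degree is $1$. Since $SU(n)$ has no nontrivial character of degree one, $f_r=0$.
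\end{proof}

\subsection{The case $q_0=0$}
\begin{Prop}
If $q_0=0$, then $f=|e_k|^2$ for some $1\leq k\leq n/2$.
\end{Prop}
\begin{proof}
Regard $f$ as a real polynomial function on the real vector space
$$E=\{x\in\C^{n-1}:\overline{x_k}=x_{n-k}\}.$$
Its constant term is $q_0=0$. For $x\in E$, the roots of
$$y^n+\sum_{k=1}^{n-1}(-1)^kx_ky^{n-k}+(-1)^n$$
have product $1$ and are permuted by $y\mapsto1/\overline y$. At $x=0$ they are simple and lie on the unit circle, so they remain on the circle for small $x$. Hence $f\geq0$ near $0\in E$. Its linear part therefore vanishes, and $f$ is a positive semidefinite quadratic form on $E$.

Write $E=\bigoplus_{1\leq k\leq n/2}E_k$, where $E_k$ involves only the coordinates $x_k$ and $x_{n-k}$. For $k<n/2$, the restriction of $f$ to $E_k$ is
$$q_k|x_k|^2+b_k\big(x_k^2+\overline{x_k}^{\,2}\big),\qquad b_k\in\Z,$$
and positivity gives $q_k\geq2|b_k|$. For $k=n/2$ the restriction is $q_kx_k^2$, so $q_k\geq0$.

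Since $\sum q_k=1$, exactly one $q_k$ equals $1$, the others are $0$, and every $b_j$ is $0$. Thus $f$ vanishes on $E_j$ for $j\neq k$. By semidefiniteness these subspaces lie in the radical of $f$, and so $f=|x_k|^2$.
\end{proof}

\end{document}
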